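\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gh}{\widehat{\mathfrak{g}}}
\newcommand{\nb}{\bar{\mathfrak{n}}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Presentations of principal subspaces]
{Presentations of the principal subspaces of all standard modules
for affine Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine defining relations for the principal subspace of every
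standard module for every affine Kac-Moody algebra, untwisted or
twisted, and we select from them a minimal complete family. This
extends the theorem of Calinescu, Lepowsky and Milas for $A_1^{(1)}$
and proves Sadowski's conjecture for $A_l^{(1)}$. We also obtain
presentations of the analogous subspaces attached to arbitrary
parabolic subalgebras.
\end{abstract}

\maketitle

\section{Introduction}

Relations among vertex operators govern much of the structure of the
standard (integrable highest weight) modules for an affine Lie algebra.
They lie behind the appearance of Rogers-Ramanujan-type identities in
representation theory (\cite{LW}, \cite{LP}). The simplest of them says
that $x_\alpha(z)^{k+1}=0$ on a standard
$\widehat{\mathfrak{sl}(2)}$-module of level $k$.

Feigin and Stoyanovsky \cite{FS} isolated a part of a standard module
$L(\Lambda)$ in which such relations are especially visible. This is
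the principal subspace $W(\Lambda)=U(\nb)\cdot v_\Lambda$, where $\nb$
is the loop algebra of a maximal nilpotent subalgebra. Capparelli,
Lepowsky and Milas \cite{CLM} derived the Rogers-Selberg recursions
from a presentation of these spaces in type $A_1^{(1)}$. Calinescu,
Lepowsky and Milas then proved this presentation a priori, that is,
without using a basis of $W(\Lambda)$, at level one in \cite{CalLM1} and
at all levels in \cite{CalLM2}.

Presentations have since been found for the level one modules of types
$A,D,E$ \cite{CalLM3} and for all standard $A_2^{(1)}$-modules
\cite{S1}. Using quasi-particle bases in the manner of Georgiev
\cite{Ge}, Butorac and Ko\v{z}i\'c \cite{BK1} treated $k\Lambda_0$ in
every untwisted type, and the rectangular weights
$k_0\Lambda_0+k_j\Lambda_j$, with $\Lambda_j$ of level one, in types $D$
and $E$. For rectangular weights in other types see \cite{S2} and
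\cite{Bu}. In twisted types, presentations are known for the basic
modules (\cite{CalLM4}, \cite{CMP}, \cite{PS1}, \cite{PS2}) and for
$k\Lambda_0$ in type $A_2^{(2)}$ \cite{CPS}, and there are bases for
certain vacuum and rectangular weights (\cite{BS}, \cite{BK2}).
Sadowski conjectured a presentation for every highest weight in type
$A_l^{(1)}$ (\cite{S1}; Conjecture 3.1 of \cite{S2}). To our knowledge,
$A_1^{(1)}$ and $A_2^{(1)}$ have been the only algebras for which all
highest weights were settled.

Here we solve the presentation problem for all affine Kac-Moody algebras
and all standard modules (Theorem \ref{th1}). For an untwisted algebra
and a weight $\Lambda$ of level $k$, put $k_\alpha=2k/(\alpha,\alpha)$.
Then the defining relations of $W(\Lambda)$ are
\[
x_\alpha(n)v_\Lambda=0\ \ (n\ge 0),\qquad
x_{\alpha_i}(z)^{k_{\alpha_i}+1}v_\Lambda=0,\qquad
x_\alpha(-1)^{k_\alpha-\langle\Lambda,\alpha^\vee\rangle+1}v_\Lambda=0,
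\]
where $\alpha$ runs through the positive roots and $\alpha_i$ through
the simple roots. In type $A$ this is Sadowski's conjecture. In every
type we also decide exactly which of the relations of the last two kinds
are needed (Theorem \ref{th3}). The presentation theorem extends to the
nilradical of any parabolic subalgebra containing the Cartan subalgebra
(Theorem \ref{th2}). It therefore covers the commutative analogues of
principal subspaces originating in \cite{Pr}, which Trup\v{c}evi\'c
presented in types $A$ and $C$ (\cite{T1}, \cite{T2}).

Our proof uses no basis and no graded dimension of $W(\Lambda)$. In
place of the intertwining operators of \cite{CalLM2}, it uses the
normality of Schubert varieties and the Borel-Weil theorem for them, due
to Kumar and Mathieu (\cite{Ku}, \cite{M1}). The link between principal
subspaces and Schubert cells goes back to \cite{FS}. We exhaust
$W(\Lambda)$ by translates of Demazure modules. We then sharpen the
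Joseph-Polo-Mathieu presentation of these modules (\cite{J}, \cite{Po},
\cite{M2}) so that only Schubert divisors contribute relations. As in
the work of Lam and Shimozono \cite{LS} on the affine Bruhat order,
these divisors are either ``near'' or ``far.'' The near divisors give
the powers of $x_\alpha(-1)$, and the far ones give the vertex operator
relations.

Notation is fixed in Section 2, and the results are stated in Section 3.
Section 4 proves the presentation, first in rank one and then in
general. Section 5 proves minimality. In Section 6 we restate the
commutative case in terms of polynomial ideals.

\section{The setting}

Let $\gh=\uu^-\oplus\widehat{\mathfrak h}\oplus\uu$ be the triangular
decomposition of a complex affine Kac-Moody algebra. We take the simple
roots $\alpha_0,\dots,\alpha_l$, the null root $\delta$ and the
normalized invariant form $(\cdot,\cdot)$ as in \cite{K}. For a real
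root $\beta$, let $e_\beta$ be a root vector and $s_\beta$ the
corresponding reflection in the Weyl group $\mathcal W$.

We regard the real roots as affine functions on an $l$-dimensional
Euclidean space $\mathbb E$, on which $\delta=1$. Their zero sets are
the \emph{walls}, and each wall comes from exactly one pair $\pm\beta$.
The group $\mathcal W$ acts simply transitively on the alcoves. Let $A$
be the alcove on which the positive real roots are positive. As origin
$0$ we take the common zero of $\alpha_1,\dots,\alpha_l$. It is a vertex
of $A$, and every wall is parallel to a wall through it.

Write $\bar\beta=\beta-\beta(0)\delta$ for the linear part of $\beta$.
The linear parts of real roots that are not twice another one form a
reduced irreducible root system $\Delta$. The \emph{direction} of a real
root $\beta$ is the element $\alpha\in\Delta$ with
$\bar\beta\in\{\alpha,2\alpha\}$. The case $\bar\beta=2\alpha$ occurs
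only in type $A_{2l}^{(2)}$. The directions $\sigma_1,\dots,\sigma_l$ of
$\alpha_1,\dots,\alpha_l$ are the simple roots of a positive system
$\Delta_+$.

Fix a nonzero vector $\xi\in\mathbb E$ and set
\[
\Delta_\xi=\{\alpha\in\Delta\mid\alpha(\xi)>0\},\qquad
\nb=\bigoplus_{\bar\beta(\xi)>0}\C e_\beta,\qquad
\nb_+=\nb\cap\uu,\qquad \nb_-=\nb\cap\uu^-.
\]
Let $\mm$ be the Lie algebra generated by the $e_\beta$ with $\beta$
positive real and $\bar\beta(\xi)=0$. It normalizes $\nb$, and it is
zero if $\xi$ is regular.

Let $\Lambda$ be a dominant integral weight of level $k\ge1$, and let
$v_\Lambda$ be a highest weight vector of the standard module
$L(\Lambda)$.

\begin{definition}
Put $W(\Lambda)=U(\nb)\cdot v_\Lambda$. We speak of the \emph{principal
case} when $\Delta_\xi=\Delta_+$. In that case $W(\Lambda)$ is the
\emph{principal subspace} of $L(\Lambda)$.
\end{definition}

Let $v$ be a highest weight vector of the Verma module $M(\Lambda)$, and
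put
\[
W^M(\Lambda)=U(\nb)\cdot v\simeq U(\nb)/U(\nb)\nb_+\simeq U(\nb_-).
\]
We shall describe the kernels of the natural surjections
\[
f_\Lambda:U(\nb)\longrightarrow W(\Lambda),\qquad
\pi_\Lambda:W^M(\Lambda)\longrightarrow W(\Lambda).
\]
Both $W^M(\Lambda)$ and $\Ker\pi_\Lambda$ are stable under $\nb$, $\mm$
and $\widehat{\mathfrak h}$.

The relations come from subalgebras of rank one. For $\alpha\in\Delta$,
let $\gamma_\alpha$ be the positive real root of direction $-\alpha$
whose wall is nearest to $A$. Set
\begin{equation}\label{P}
m_\alpha=\langle\Lambda,\gamma_\alpha^\vee\rangle,\qquad
P_\alpha=e_{-\gamma_\alpha}^{\,m_\alpha+1}.
\end{equation}
Then $P_\alpha v_\Lambda=0$ by integrability.

The root vectors of directions $\pm\alpha$ generate a subalgebra
$\gh^\alpha$. It is the derived algebra of an affine algebra of type
$A_1^{(1)}$ or $A_2^{(2)}$, with simple roots $\gamma_\alpha$ and
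$\gamma_{-\alpha}$ (cf.\ Chapters 6--8 of \cite{K}). Let $k_\alpha$ be
the level of $\Lambda$ for this algebra, and let $\nb^\alpha$ be the
span of the root vectors of direction $\alpha$.

Modulo its center, we realize $\gh^\alpha$ as $\mathfrak{sl}(2)\otimes
\C[t,t^{-1}]$, or as the fixed points in
$\mathfrak{sl}(3)\otimes\C[t,t^{-1}]$ of
$E_{ij}t^n\mapsto-E_{4-j,4-i}(-t)^n$. We do this so that $\nb^\alpha$
consists of the strictly upper triangular matrices. In type $A_1^{(1)}$
put $x(n)=E_{12}t^n$ and $y(n)=0$. In type $A_2^{(2)}$ put
\[
x(n)=(E_{12}-(-1)^nE_{23})t^n,\qquad
y(n)=\begin{cases}E_{13}t^n,& n\text{ odd},\\ 0,& n\text{ even}.\end{cases}
\]
These elements span $\nb^\alpha$. The $y(n)$ are central in it, and
\begin{equation}\label{bracket}
[x(a),x(b)]=2(-1)^a\,y(a+b).
\end{equation}
We choose the realization according to the following table, which also
defines $\epsilon$.
\[
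\begin{array}{l|c|c|c|c}
\text{type of }\alpha & e_{-\gamma_\alpha}& e_{\gamma_{-\alpha}}
 & k_\alpha&\epsilon\\ \hline
\text{(I)}\ \ A_1^{(1)} & x(-1)&x(0)&m_\alpha+m_{-\alpha}&1\\
\text{(II)}\ \ A_2^{(2)},\ \gamma_\alpha\text{ short}
 & x(0)&y(1)&m_\alpha+2m_{-\alpha}&0\\
\text{(III)}\ \ A_2^{(2)},\ \gamma_\alpha\text{ long}
 & y(-1)&x(0)&2m_\alpha+m_{-\alpha}&1
\end{array}
\]
Thus $\nb^\alpha\cap\uu^-$ is spanned by the coefficients of
\[
x_-(z)=\sum_{n\ge\epsilon}x(-n)z^n,\qquad y_-(z)=\sum_{n\ge1}y(-n)z^n.
\]
Define elements $S_{p,D}$ and $R_{\alpha,D}$ of $U(\nb^\alpha)$ by
\begin{equation}\label{S}
S(r,z)=\exp\Big(r\,x_-(z)+\big(\epsilon-\tfrac12\big)r^2\,y_-(z)\Big)
=\sum_{p,D\ge0}S_{p,D}\,r^pz^D
\end{equation}
and
\begin{equation}\label{R}
R_{\alpha,D}=S_{k_\alpha+1,D}.
\end{equation}

For $\alpha\in\Delta_+$ these data can be read off from Proposition 6.3
of \cite{K}. Put $c_\alpha=1$ if $\gh$ is untwisted, and
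$c_\alpha=(\alpha,\alpha)/2$ if $\gh$ is twisted. Then
\begin{equation}\label{data}
\gamma_\alpha=c_\alpha\delta-\alpha,\quad
k_\alpha=\frac{2c_\alpha k}{(\alpha,\alpha)},\quad
m_\alpha=k_\alpha-\lambda_\alpha,\quad\text{where }
\lambda_\alpha=\frac{2(\Lambda,\alpha)}{(\alpha,\alpha)}\in\mathbb Z_{\ge0}.
\end{equation}
Type (III) does not occur for $\alpha\in\Delta_+$. In the untwisted case
we get, in the usual notation and up to nonzero scalars,
\[
P_\alpha=x_\alpha(-1)^{k_\alpha-\lambda_\alpha+1},\qquad
R_{\alpha,D}=\sum_{\substack{n_1,\dots,n_{k_\alpha+1}\le-1\\
n_1+\cdots+n_{k_\alpha+1}=-D}}
x_\alpha(n_1)\cdots x_\alpha(n_{k_\alpha+1}).
\]
For $A_1^{(1)}$ these are the generators used in \cite{CalLM2}.

\section{Formulations of the main results}

In the three theorems below, $\gh$ is any affine Kac-Moody algebra and
$\Lambda$ is any dominant integral weight of positive level.

\begin{theorem}\label{th1}
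In the principal case,
\[
\Ker f_\Lambda=U(\nb)\nb_+
+\sum_{i=1}^l\sum_{D\ge0}U(\nb)R_{\sigma_i,D}
+\sum_{\alpha\in\Delta_+}U(\nb)P_\alpha.
\]
\end{theorem}

We shall prove a more general statement, phrased inside the Verma
module. Call $\alpha\in\Delta_\xi$ \emph{primitive} if there is no
$\alpha'\in\Delta_\xi$ other than $\alpha$ with
$-s_\alpha\alpha'\in\Delta_\xi$.

\begin{theorem}\label{th2}
For every $\xi\neq0$,
\begin{equation}\label{main}
\Ker\pi_\Lambda=
\sum_{\alpha\ \mathrm{primitive}}\ \sum_{D\ge0}U(\nb)U(\mm)R_{\alpha,D}\cdot v
+\sum_{\alpha\in\Delta_\xi}U(\nb)U(\mm)P_\alpha\cdot v.
\end{equation}
\end{theorem}

If $\xi$ is regular, then $\mm=0$ and the primitive roots are the simple
roots of the positive system $\Delta_\xi$. So Theorem \ref{th1} is a
special case of Theorem \ref{th2}.

We now return to the principal case and discard the superfluous
relations. Say that $\alpha\in\Delta$ is of the \emph{first kind} if it
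has the same length as $\bar\alpha_0$, and of the \emph{second kind}
otherwise. When there are two lengths, the roots of the first kind are
the long ones if $\gh$ is untwisted and the short ones if $\gh$ is
twisted. Let $\Delta(\Lambda)$ consist of the simple roots $\sigma_i$
together with the nonsimple roots $\alpha\in\Delta_+$ satisfying the
following three conditions:
\begin{enumerate}
\item[(a)] either $\alpha$ is of the first kind, or every simple root in
its support is of the second kind;
\item[(b)] $\lambda_{\sigma_i}>0$ whenever $(\alpha,\sigma_i)>0$;
\item[(c)] $\lambda_\alpha\ge2$.
\end{enumerate}
In the untwisted case, (a) describes the quantum roots of \cite{BMO}.
Finally, put
\[
D_i=\begin{cases}
\langle\Lambda,\alpha_i^\vee\rangle+k_{\sigma_i}+1,&\sigma_i\text{ of type (I)},\\
\langle\Lambda,\alpha_i^\vee\rangle,&\sigma_i\text{ of type (II)}.
\end{cases}
\]

\begin{theorem}\label{th3}
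In the principal case, the vectors
\begin{equation}\label{minimal}
R_{\sigma_i,D}\cdot v\quad(1\le i\le l,\ D>D_i),\qquad
P_\alpha\cdot v\quad(\alpha\in\Delta(\Lambda))
\end{equation}
generate the $\nb$-module $\Ker\pi_\Lambda$. None of them lies in the
submodule generated by the others.
\end{theorem}

\begin{remark}
Take $\gh=A_l^{(1)}$. The nonsimple members of $\Delta(\Lambda)$ are the
roots $\alpha_i+\cdots+\alpha_j$, $i<j$, with
$\langle\Lambda,\alpha_i^\vee\rangle>0$ and
$\langle\Lambda,\alpha_j^\vee\rangle>0$. There are none if $\Lambda$ is
rectangular. Hence Theorems \ref{th1} and \ref{th3} give both assertions
of Conjecture 3.1 in \cite{S2}. For $A_2^{(2)}$ and $\Lambda=k\Lambda_0$,
the single family \eqref{R} replaces the $k+2$ families of \cite{CPS}.
\end{remark}

\section{Proof of the presentation}

We begin with Demazure modules, translated so that they are generated by
$v_\Lambda$. Fix an alcove $A'=w^{-1}A$, where $w\in\mathcal W$, and let
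$\uu'=w^{-1}\uu$. This algebra is spanned by the positive imaginary root
spaces and the $e_\beta$ with $\beta$ positive on $A'$. Set
\[
M'=U(\uu')\cdot v=U(\uu'\cap\uu^-)\cdot v,\qquad L'=U(\uu')\cdot v_\Lambda.
\]

An \emph{inversion} is a real root that is positive on $A$ and negative
on $A'$. An inversion $\gamma$ is a \emph{cover} if
$\ell(ws_\gamma)=\ell(w)-1$. Equivalently, the gallery distance from
$s_\gamma A$ to $A'$ is one less than that from $A$ to $A'$. We need the
following standard property of covers.

\begin{lemma}\label{covers}
Let $\gamma$ be a cover.
\begin{enumerate}
\item There is no inversion $\eta\ne\gamma$ such that $-s_\gamma\eta$ is
an inversion.
\item Among the walls parallel to it that separate $A$ from $A'$, the
wall of $\gamma$ is the first or the last.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\eta\neq\gamma$ and $\eta'=-s_\gamma\eta$ are inversions.
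A minimal gallery from $A$ to $A'$ crosses the wall of each inversion
once. Since $\eta+\eta'$ is a multiple of $\gamma$, the roots $\eta$ and
$\eta'$ have opposite signs where the gallery crosses the wall of
$\gamma$. So one of their walls is crossed before that step and the
other after it.

Apply $s_\gamma$ to the earlier part of the gallery and delete that
step. This gives a gallery of length $\ell(w)-1$ from $s_\gamma A$ to
$A'$ that crosses some wall twice. Such a gallery is not minimal, a
contradiction. This proves (1). Part (2) follows, because $s_\gamma$
interchanges the two parallel walls adjacent to the wall of $\gamma$.
\end{proof}

Let $\mathcal G/\B$ be the flag variety of $\gh$, as in \cite{Ku}. Let
$\mathcal U'$ be the conjugate by $w^{-1}$ of the pro-unipotent radical
of $\B$; its Lie algebra is the completion of $\uu'$. For
$\tau\in\mathcal W$ put $C(\tau)=\mathcal U'\tau\B/\B$. Let $\Phi(\tau)$
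be the set of real roots that are positive on $A'$ and negative on
$\tau A$.

The closure $\mathcal X$ of $C(1)$ is a translate of the Schubert
variety of $w$. It maps to $\mathbb P(L')$ by
$g\B\mapsto[gv_\Lambda]$, and we let $\mathcal L$ be the pullback of
$\mathcal O(1)$. We use the following facts (Chapters 6--8 of \cite{Ku};
for (F3) see Sections 8.1--8.2 there, and \cite{M1}).
\begin{enumerate}
\item[(F1)] For any ordering $\beta_1,\dots,\beta_q$ of $\Phi(\tau)$, the
map
\[
(c_1,\dots,c_q)\longmapsto\exp(c_1e_{\beta_1})\cdots\exp(c_qe_{\beta_q})\tau\B
\]
is an isomorphism from $\C^q$ onto $C(\tau)$.
\item[(F2)] The prime divisors of $\mathcal X$ not meeting $C(1)$ are
the closures of the cells $C(s_\gamma)$, where $\gamma$ is a cover.
\item[(F3)] The variety $\mathcal X$ is normal, and the natural map
$(L')^*\to H^0(\mathcal X,\mathcal L)$ is an isomorphism.
\end{enumerate}

Let $\gamma$ be a cover. A sequence $\beta_1,\dots,\beta_q$ of real
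roots positive on $A'$ is \emph{admissible} for $\gamma$ if the points
$\exp(c_1e_{\beta_1})\cdots\exp(c_qe_{\beta_q})s_\gamma\B$ are Zariski
dense in $C(s_\gamma)$. By (F1), any ordering of $\Phi(s_\gamma)$ is
admissible.

\begin{proposition}\label{demazure}
Choose an admissible sequence for each cover $\gamma$. Then the kernel
of $M'\to L'$ is spanned by the vectors
\begin{equation}\label{span}
e_{\beta_1}^{j_1}\cdots e_{\beta_q}^{j_q}\,e_{-\gamma}^{\,s}\cdot v,
\qquad j_1,\dots,j_q\ge0,\quad s>\langle\Lambda,\gamma^\vee\rangle,
\end{equation}
where $\gamma$ runs through the covers.
\end{proposition}

\begin{proof}
These vectors lie in the kernel. Let $\phi$ be a linear functional on
$M'$ that is supported on one weight space and vanishes on them. It is
enough to show that $\phi$ factors through $L'$.

The group $\mathcal U'$ acts on the product of the weight spaces of
$M'$. The stabilizer of the base point in $\mathcal U'$ corresponds to
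$\uu'\cap\uu$, so it fixes both $v$ and $v_\Lambda$. Hence the rule
\[
gv_\Lambda\longmapsto\phi(gv),\qquad g\in\mathcal U',
\]
defines a section $\mathbf s$ of $\mathcal L$ over $C(1)$. It is
polynomial in the coordinates (F1), and so it is regular.

Fix a cover $\gamma$. Put $m=\langle\Lambda,\gamma^\vee\rangle$ and
$g(c)=\exp(c_1e_{\beta_1})\cdots\exp(c_qe_{\beta_q})$. Consider the
morphism $\mu:\C^q\times\mathbb P^1\to\mathcal X$ given by
\[
\mu(c,u)=g(c)\exp(ue_{-\gamma})\B,\qquad \mu(c,\infty)=g(c)s_\gamma\B.
\]
We have $e_{-\gamma}^mv_\Lambda\ne0=e_{-\gamma}^{m+1}v_\Lambda$. So near
$u=\infty$ the line bundle $\mu^*\mathcal L^{-1}$ is generated by
$u^{-m}g(c)\exp(ue_{-\gamma})v_\Lambda$. The value of $\mu^*\mathbf s$
on this generator is
\[
u^{-m}\,\phi\big(g(c)\exp(ue_{-\gamma})v\big).
\]
By our assumption on $\phi$, this is a polynomial in $c$ and $u^{-1}$.
Thus $\mu^*\mathbf s$ has no pole along $\C^q\times\{\infty\}$.

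By normality, the local ring of $\mathcal X$ at the generic point of
$C(s_\gamma)$ is a discrete valuation ring. By admissibility, $\mu$
sends the generic point of $\C^q\times\{\infty\}$ to that point, while
it sends $\C^q\times\C$ into $C(1)$. A uniformizer therefore pulls back
to a nonzero function vanishing along $\C^q\times\{\infty\}$. So a pole
of $\mathbf s$ along $C(s_\gamma)$ would give a pole of
$\mu^*\mathbf s$, and there is none.

By (F2) and (F3), the section $\mathbf s$ extends to $\mathcal X$ and
comes from some $\psi\in(L')^*$. Thus $\phi(gv)=\psi(gv_\Lambda)$ for
all $g\in\mathcal U'$. Comparing coefficients in the coordinates (F1),
we see that $\phi$ agrees with the pullback of $\psi$ on a
Poincar\'e-Birkhoff-Witt (PBW) basis of $M'$.
\end{proof}

We treat the case $l=1$ first, since the general case will be reduced to
it. Until that case is finished, let $\Delta_\xi=\{\alpha\}$, so that
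$\nb=\nb^\alpha$, $\mm=0$ and $k_\alpha=k$. Write $m=m_\alpha$ and
$m'=m_{-\alpha}$.

Give $x(-n)$ \emph{charge} $1$ and $y(-n)$ charge $2$, and give both
\emph{degree} $n$. Then $S_{p,D}$ has charge $p$ and degree $D$. We
order PBW monomials in $U(\nb_-)$ with $e_{-\gamma_\alpha}$ on the
right. Suppose that such a monomial has charge $p$ and degree $D$, and
has $a$ factors $e_{-\gamma_\alpha}$. Inspecting the other possible
factors gives
\begin{equation}\label{count}
a\ge 2p-D\ \text{ in (I)},\qquad a\ge p-2D\ \text{ in (II)},\qquad
a\ge p-D\ \text{ in (III)}.
\end{equation}
Note also that $y(n)$ acts as zero on $W^M(\Lambda)$ for $n>0$.

\begin{lemma}\label{recursion}
Each $S_{p+1,D}\cdot v$ lies in $\sum_{D'}U(\nb)S_{p,D'}\cdot v$.
\end{lemma}

\begin{proof}
Put $b=1-\epsilon$, so that $x(b)v=0$. By \eqref{bracket}, the
commutator $[x(b),x_-(z)]$ acts on $W^M(\Lambda)$ as
$2(2\epsilon-1)z^by_-(z)$. Hence
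$x(b)Sv=2(2\epsilon-1)rz^by_-(z)Sv$, and
\[
\frac{\partial S}{\partial r}\,v=\big(x_-(z)+(2\epsilon-1)r\,y_-(z)\big)Sv
=\big(x_-(z)+\tfrac12z^{-b}x(b)\big)Sv.
\]
Now take the coefficient of $r^pz^D$.
\end{proof}

Put $\kappa=1$ in type (I) and $\kappa=2$ in types (II) and (III). Fix
an even integer $N\ge\max(4,2k)$, and set
\[
X=x(-N),\qquad
Y=\begin{cases}E_{21}t^{N+1},&\kappa=1,\\ E_{31}t^{2N+1},&\kappa=2.\end{cases}
\]
Use the root of $x(0)$ as a coordinate on the line $\mathbb E$. Then $A$
is $(0,1)$, $(-\frac12,0)$ or $(0,\frac12)$ in the three types. We take
$A'=(N,N+1/\kappa)$, so that $X$ and $Y$ are the simple root vectors of
$\uu'$.

In type (I) the next lemma is a form of Garland's identity \cite{Ga},
which is applied to Demazure modules in \cite{CV}. For identities of
this kind in twisted types see \cite{Mi}.

\begin{lemma}\label{gauss}
Put $\zeta=-cu^\kappa/\kappa$, $r=u\zeta^N$ and $z=\zeta^{-1}$. Then, as
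formal series with coefficients in $W^M(\Lambda)$,
\begin{equation}\label{factor}
e^{cY}e^{uX}v=
\exp\Big(-r\sum_{n>N}x(-n)z^n-\frac{r^2}{2}\sum_{n>2N}y(-n)z^n\Big)S(r,z)\,v.
\end{equation}
\end{lemma}

\begin{proof}
The algebra $\uu'$ embeds in the loop algebra. It is the direct sum of
its strictly upper triangular part and its lower triangular part, and
the latter lies in $\uu$. So in $\mathcal U'$ we can write
$g=e^{cY}e^{uX}$ as $g=hg_-$, where $h$ is upper unitriangular and $g_-$
is lower triangular and fixes $v$.

The last columns of $g$ and $h$ are proportional, and so are the first
rows of $g^{-1}$ and $h^{-1}$. This gives
\[
h_{12}=\frac{ut^{-N}}{1-\zeta t},\qquad\text{and, if }\kappa=2,\qquad
h_{23}=\frac{-ut^{-N}}{1+\zeta t},\quad
h_{13}=\frac{-u^2t^{-2N}}{2(1+\zeta t)}.
\]
For $\kappa=2$, the corner entry of $\log h$ is
\[
h_{13}-\tfrac12h_{12}h_{23}
=\frac{u^2t^{-2N}}{2}\cdot\frac{\zeta t}{1-\zeta^2t^2}.
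\]
In all three types we therefore have
\begin{equation}\label{log}
\log h=r\sum_{n\le N}x(-n)z^n+\frac{r^2}{2}\sum_{n<2N}y(-n)z^n.
\end{equation}

Split $r\sum_{n\in\mathbb Z}x(-n)z^n$ as $Z_++Z_0+Z_-$, according as
$n<\epsilon$, $\epsilon\le n\le N$ or $n>N$. The sum $Z_0$ is finite,
$Z_+v=0$, and all commutators are central. Hence
\[
e^{Z_0+Z_+}v=e^{Z_0}e^{-[Z_0,Z_+]/2}v,\qquad
e^{Z_0}=e^{-Z_-}e^{Z_0+Z_-}e^{-[Z_0,Z_-]/2}.
\]
The first is an identity of power series in $c$ and $u$, and its right
side involves only nonnegative powers of $r$ and $z$. The second is an
identity of power series in $r$ and $z$. By \eqref{bracket},
\[
[Z_0,Z_++Z_-]=[Z_0,Z_++Z_0+Z_-]
=2r^2\Big(\sum_{n=\epsilon}^N(-1)^n\Big)\sum_{n\in\mathbb Z}y(-n)z^n.
\]
Since $N$ is even, this acts as $2(1-\epsilon)r^2y_-(z)$. Thus
\[
e^{Z_0+Z_+}v=e^{-Z_-}\exp\big(rx_-(z)-(1-\epsilon)r^2y_-(z)\big)v.
\]
Multiplying by the exponential of the second sum in \eqref{log} gives
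\eqref{factor}.
\end{proof}

\begin{proof}[Proof of the $l=1$ case of Theorem \ref{th2}]
Let $J$ be the $\nb$-submodule generated by $P_\alpha v$ and the vectors
$R_{\alpha,D}v$. Let $-\eta$ be the root of $X$. Writing $\eta^\vee$ in
terms of the two simple coroots gives
\[
d:=\langle\Lambda,\eta^\vee\rangle=\kappa Nk+d_0,
\]
where $d_0=m$ in type (II) and $d_0=-m'$ in types (I) and (III).

The monomial $r^pz^D$ is a nonzero multiple of $c^ju^s$, where $j=Np-D$
and
\[
s=s(p,D)=p+\kappa(Np-D).
\]
Distinct pairs $(p,D)$ give distinct pairs $(j,s)$, and
\begin{equation}\label{range}
s(p,D)>d\quad\Longleftrightarrow\quad \kappa N(p-k)>\kappa D+d_0-p.
\end{equation}

We first show that $J\subset\Ker\pi_\Lambda$. Given $D$, take $N>D$.
Then \eqref{factor} shows that $S_{k+1,D}v$ is a multiple of $Y^jX^sv$
with $s=s(k+1,D)$. We have $s>d$ by \eqref{range}, and so
$X^sv_\Lambda=0$. Hence $R_{\alpha,D}v_\Lambda=0$, as required.

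Next we claim that
\begin{equation}\label{YX}
Y^jX^sv\in J\qquad\text{for all }j\ge0,\ s>d.
\end{equation}
Each term in the exponent displayed in \eqref{factor} has degree at most
$0$ in $u$. So it suffices to show that $S_{p,D}v\in J$ whenever
$s(p,D)>d$. There are three cases.
\begin{itemize}
\item If $p>k$, this follows from Lemma \ref{recursion}.
\item If $p<k$, then \eqref{range} cannot hold, because $N\ge2k$ and
$d_0\ge-k$.
\item If $p=k$, then \eqref{range} reads $D<2k-m$, $2D<k-m$ or $D<k-m$ in
the three types. By \eqref{count}, every PBW monomial of charge $k$ and
degree $D$ has $a>m$. So $S_{k,D}\in U(\nb)P_\alpha$.
\end{itemize}
This proves \eqref{YX}.

We now apply Proposition \ref{demazure}. By Lemma \ref{covers}, the only
possible covers are $\gamma_\alpha$ and $\eta$. The set
$\Phi(s_{\gamma_\alpha})$ consists of roots of $\nb$, so the vectors
\eqref{span} obtained from it lie in $J$.

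For $\eta$ we construct a special admissible sequence. Let $s_Y$ be the
reflection in the root of $Y$, and put $\tau=s_Ys_\eta$. This is the
translation by $2/\kappa$, so $\tau A$ lies to the left of $A'$. Hence
$\Phi(\tau)$ consists of roots of $\nb$. Let $\mathcal N$ be the product
of their root subgroups. By (F1) and the Bruhat decomposition,
\[
C(\tau)=\mathcal N\tau\B/\B,\qquad
C(s_\eta)=\bigcup_{c\in\C}e^{cY}s_YC(\tau).
\]
For $c\ne0$, a computation in $SL(2)$ gives
$e^{cY}s_Y=e^{Y'/c}\,b_c$. Here $Y'$ is a root vector opposite to $Y$,
and $b_c$ is the product of a torus element and an element of
$e^{\C Y}$. The element $b_c$ preserves $C(\tau)$ and fixes $\tau\B$.
The vector $Y'$ is a multiple of $x(-N-1)$ in type (I) and of $y(-2N-1)$
otherwise, so it is central in $\nb$. Therefore
\[
e^{cY}s_YC(\tau)=e^{Y'/c}\mathcal N\tau\B/\B
=\mathcal Ne^{Y'/c}\tau\B/\B=\mathcal Ne^{cY}s_\eta\B/\B.
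\]
The union of these sets over $c\neq0$ is dense in $C(s_\eta)$. So the
roots in $\Phi(\tau)$, followed by the root of $Y$, form an admissible
sequence. By \eqref{YX}, the resulting vectors \eqref{span} lie in $J$.

Thus $M'\cap\Ker\pi_\Lambda\subset J$. The spaces $M'$ exhaust
$W^M(\Lambda)$ as $N$ grows, and so $\Ker\pi_\Lambda=J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Let $J$ be the right side of \eqref{main}. It is stable under $\nb$ and
$\mm$. Let $\alpha\in\Delta_\xi$. Under $\gh^\alpha$, the vector $v$
generates a Verma module. The vector $v_\Lambda$ generates an integrable
highest weight module, which is standard by Corollary 10.4 of \cite{K}.
So the case $l=1$ gives
\begin{equation}\label{rankone}
U(\nb^\alpha)v\cap\Ker\pi_\Lambda
=U(\nb^\alpha)P_\alpha v+\sum_{D\ge0}U(\nb^\alpha)R_{\alpha,D}v.
\end{equation}
In particular $J\subset\Ker\pi_\Lambda$.

Only the signs of the numbers $\alpha(\xi)$ matter, so we may assume
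that translation by $\xi$ belongs to $\mathcal W$. For a positive
integer $N$ put $o=N\xi$. Then every wall is parallel to a wall through
$o$. Fix $a\in A$, and let $A'$ be the alcove containing
$o+\varepsilon\xi+\varepsilon^2a$ for small $\varepsilon>0$. For a real
root $\beta$ we then have:
\begin{itemize}
\item if $\bar\beta(\xi)=0$, then $\beta$ has the same sign on $A'$ as
on $A$;
\item if $\bar\beta(\xi)<0$, then $\beta$ is positive on $A'$ exactly
when $\beta(o)>0$.
\end{itemize}
Hence the inversions are the positive real roots $\gamma$ with
$\bar\gamma(\xi)<0$ and $\gamma(o)\le0$. In particular, the spaces $M'$
increase with $N$ and exhaust $W^M(\Lambda)$. For $\alpha\in\Delta_\xi$,
the first inversion of direction $-\alpha$ is $\gamma_\alpha$, and the
last is the root of that direction vanishing at $o$.

It remains to show that, for large $N$, the vectors \eqref{span} lie in
$J$. Let $\gamma$ be a cover, of direction $-\alpha$. Order
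$\Phi(s_\gamma)$ by listing first the roots $\beta$ with
$\bar\beta(\xi)>0$, then those with $\bar\beta(\xi)=0$, and last those
with $\bar\beta(\xi)<0$. The root vectors of the first group lie in
$\nb$, and those of the second lie in $\mm$. By Lemma \ref{covers}(2)
there are two cases.

\emph{Near case: $\gamma=\gamma_\alpha$.} A root $\beta$ of the third
group has $\beta(o)>0$, that is, $\beta(0)>N|\bar\beta(\xi)|$. For large
$N$, every such root is positive on each of the finitely many alcoves
$s_{\gamma_\alpha}A$. So the third group is empty, and the vectors
\eqref{span} lie in $U(\nb)U(\mm)P_\alpha v$.

\emph{Far case: $\gamma(o)=0$.} We first check that $\alpha$ is
primitive. Suppose that $\alpha'$ and $-s_\alpha\alpha'$ lie in
$\Delta_\xi$, and let $\eta$ be the root of direction $-\alpha'$
vanishing at $o$. Then $-s_\gamma\eta$ also vanishes at $o$, and both
roots are inversions. Lemma \ref{covers}(1) gives $\alpha'=\alpha$.

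Now let $\beta$ be a root of the third group, of direction $-\alpha'$.
Since $s_\gamma$ fixes $o$ and $s_\gamma\beta$ is negative on $A$,
\[
(s_\gamma\beta)(o)=\beta(o)>0\ge(s_\gamma\beta)(0).
\]
So the direction $-s_\alpha\alpha'$ of $s_\gamma\beta$ lies in
$\Delta_\xi$, and $\alpha'=\alpha$. Thus the root vectors of the third
group lie in $\uu'\cap\gh^\alpha$, as does $e_{-\gamma}$. By the PBW
theorem,
\[
U(\uu'\cap\gh^\alpha)v=U(\uu'\cap\gh^\alpha\cap\uu^-)v\subset U(\nb^\alpha)v.
\]
Hence each vector \eqref{span} is obtained by applying an element of
$U(\nb)U(\mm)$ to a vector in the space \eqref{rankone}. Since $\alpha$
is primitive, it lies in $J$.
\end{proof}

\begin{remark}\label{omit}
The proof shows that $P_\alpha$ may be omitted from \eqref{main} for all
those nonprimitive $\alpha$ such that $\gamma_\alpha$ is not a cover for
any large $N$.
\end{remark}

\section{Proof of minimality}

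This section proves Theorem \ref{th3}, so we are in the principal case.
Let $J$ be the submodule generated by the vectors \eqref{minimal}. We
write $\nu\le\nu'$ if $\nu'-\nu$ is a nonnegative combination of the
$\sigma_i$. Note that $\nb$ raises the linear parts of weights in this
order.

\medskip
\noindent\emph{Step 1: simple roots.} Fix $i$, and use the rank one
notation for $\alpha=\sigma_i$. Thus
$m'=\langle\Lambda,\alpha_i^\vee\rangle$, and the type is (I) or (II).
By \eqref{bracket}, the algebra $\nb^\alpha\cap\uu$ annihilates
$P_\alpha v$. So $U(\nb^\alpha)P_\alpha v$ is spanned by the PBW
monomials with $a>m$. By \eqref{count}, it contains $R_{\alpha,D}v$ for
$D\le D_i$. Hence every $R_{\sigma_i,D}v$ lies in $J$.

For $D>D_i$, the element $R_{\alpha,D}$ involves a monomial with $a=m$.
In type (I) we take $x(-n)x(-2)^{m'}x(-1)^m$, where $n=D-2m'-m\ge2$. In
type (II), formula \eqref{bracket} gives
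\[
S(r,z)=\exp\Big(r\sum_{n\ge1}x(-n)z^n+\frac{r^2}{2}y_-(z)\Big)e^{rx(0)}.
\]
Reordering the $x(-n)$ with $n\ge1$ never produces $y(-1)$. So the
monomial $x(-n)y(-1)^{m'}x(0)^m$, where $n=D-m'\ge1$, has a nonzero
coefficient. In both types,
$R_{\alpha,D}v\notin U(\nb^\alpha)P_\alpha v$.

Suppose that one of the vectors \eqref{minimal} attached to $\sigma_i$
were generated by the others. By weights, only the vectors attached to
$\sigma_i$ and the operators in $U(\nb^{\sigma_i})$ could contribute.
The $R_{\alpha,D}$ have equal charges and distinct degrees, so the
previous paragraph excludes this for $R_{\alpha,D}v$. It is also
impossible for $P_\alpha v$, which has either smaller charge than the
$R_{\alpha,D}$, or the same charge and degree $D_i$.

\medskip
\noindent\emph{Step 2: roots violating {\rm(a)}.} Let $\alpha$ be of the
second kind, with a simple root of the first kind in its support. The
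corresponding simple reflection occurs in a reduced word for $s_\alpha$.
So there is a root $\beta\in\Delta_+$ of the first kind with
$\beta'=-s_\alpha\beta\in\Delta_+$. By \eqref{data},
\[
-s_{\gamma_\alpha}\gamma_\beta
=\big(\langle\beta,\alpha^\vee\rangle c_\alpha-c_\beta\big)\delta-\beta'.
\]
The coefficient of $\delta$ is positive. Indeed, in the untwisted case
$\langle\beta,\alpha^\vee\rangle\ge2$ and $c_\alpha=c_\beta$, while in
the twisted case $\langle\beta,\alpha^\vee\rangle=1$ and
$c_\alpha>c_\beta$.

So this root and $\gamma_\beta$ are both inversions for large $N$. By
Lemma \ref{covers}(1), $\gamma_\alpha$ is not a cover. By Remark
\ref{omit}, all such $P_\alpha$ may be omitted.

\medskip
\noindent\emph{Step 3: roots violating {\rm(b)} or {\rm(c)}.} We show by
induction on height that $P_\alpha v\in J$ for every $\alpha$ satisfying
(a). With Steps 1 and 2, this will give $J=\Ker\pi_\Lambda$. We may
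assume that $\alpha\notin\Delta(\Lambda)$, so $\alpha$ is not simple.

We use the following consequence of the Leibniz rule. Let
$\beta\neq\eta$ be real roots with $q=\langle\beta,\eta^\vee\rangle>0$,
and suppose that $\beta+\eta$ is not a root. Then
\begin{equation}\label{string}
(\ad e_\eta)^{qn}\big(e_{s_\eta\beta}^{\,n}\big)\in\C^\times e_\beta^{\,n}
\qquad(n\ge1).
\end{equation}

Suppose that (b) fails, say $(\alpha,\sigma_i)>0$ and
$\lambda_{\sigma_i}=0$. We check that $-\gamma_\alpha+\alpha_i$ is not a
root.
\begin{itemize}
\item If $\alpha$ is of the first kind, then $\gamma_\alpha=\tau\alpha_0$
for some $\tau$ in the finite Weyl group. The finite root
$\tau^{-1}\alpha_i$ pairs positively with $-\alpha_0$, so it is
positive. Hence $-\alpha_0+\tau^{-1}\alpha_i$ is not a root.
\item If $\alpha$ is of the second kind, its support spans a simply
laced subsystem. The vector $\alpha+\sigma_i$ lies in this span and has
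squared length $3(\alpha,\alpha)$, so it is not the linear part of a
root.
\end{itemize}
The root $\alpha'=s_{\sigma_i}\alpha$ is positive, satisfies (a), and
has smaller height. Also $\gamma_{\alpha'}=s_{\alpha_i}\gamma_\alpha$
and $m_{\alpha'}=m_\alpha$. Since $e_{\alpha_i}v=0$, formula
\eqref{string} gives $P_\alpha v\in\C[e_{\alpha_i}]P_{\alpha'}v\subset J$.

Now suppose that (b) holds and (c) fails. Write
$\alpha^\vee=\sum a_i\sigma_i^\vee$, so that
$\lambda_\alpha=\sum a_i\lambda_{\sigma_i}\le1$. By (b), there is
exactly one $j$ with $(\alpha,\sigma_j)>0$, and
$a_j=\lambda_{\sigma_j}=\lambda_\alpha=1$. Therefore
\[
2=\sum_ia_i\langle\alpha,\sigma_i^\vee\rangle\le
\langle\alpha,\sigma_j^\vee\rangle=:q.
\]
So $\alpha$ is long, $\sigma_j$ is short, and $q$ is the ratio of their
squared lengths. By (a), $\gh$ is untwisted. Thus
$P_\alpha=x_\alpha(-1)^k$ and $P_{\sigma_j}=x_{\sigma_j}(-1)^{qk}$.

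Put $\alpha'=\alpha-q\sigma_j\in\Delta_+$. By \eqref{string},
\begin{equation}\label{extra}
(\ad x_{\sigma_j}(-1))^{qk}\big(x_{\alpha'}(q-1)^k\big)\in\C^\times P_\alpha.
\end{equation}
Each vector $x_{\alpha'}(q-1)^kx_{\sigma_j}(-1)^sv$ is a combination of
monomials in the $x_\beta(-n)$ with $n\ge1$, and each such factor has
$\langle\beta,\alpha^\vee\rangle\le2n$. So the vector vanishes unless
\[
k(2-q)+s\le2\big(s-(q-1)k\big),
\]
that is, unless $s\ge qk$. Expanding \eqref{extra} and applying it to
$v$, we find that $P_\alpha v$ is a multiple of
$x_{\alpha'}(q-1)^kP_{\sigma_j}v$, which lies in $J$.

\medskip
\noindent\emph{Step 4: nonsimple roots of $\Delta(\Lambda)$.} Fix such a
root $\alpha$, and put $m=m_\alpha$. We construct a vector in an
$\nb$-module that is killed by $\nb_+$, by all the $R_{\sigma_i,D}$ and
by the $P_\beta$ with $\beta\neq\alpha$, but not by $P_\alpha$.

If $\alpha$ is of the first kind, let $\gh^*=\gh$. Otherwise let $\gh^*$
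be generated by the root vectors whose directions lie in the span of the
support of $\alpha$. By (a), this is the derived algebra of an untwisted
simply laced affine algebra. In either case $\nb\cap\gh^*$ is a quotient
of $\nb$. So the principal subspace of the level one vacuum module for
$\gh^*$ is an $\nb$-module.

Let $V$ be its quotient by the sum of the weight spaces whose linear
parts $\nu$ do not satisfy $\nu\le\alpha$. Let $\mathbf 1\in V$ be the
image of the highest weight vector, and put
\[
\mathbf e=\mathbf 1^{\otimes(m+1)}\in V^{\otimes(m+1)}.
\]
Clearly $\nb_+\mathbf e=0$. The vector $\mathbf e$ is the image of the
highest weight vector of a standard $\gh^*$-module of level
$m+1\le k_\alpha$. If $\gh^{\sigma_i}\subset\gh^*$, its level on this
module is $(m+1)k_{\sigma_i}/k_\alpha\le k_{\sigma_i}$. Otherwise
$\nb^{\sigma_i}$ acts as zero. By \eqref{rankone} and Lemma
\ref{recursion}, every $R_{\sigma_i,D}$ kills $\mathbf e$.

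For $\beta\in\Delta_+$, let $n_\beta$ be the largest $n$ with
$e_{-\gamma_\beta}^n\mathbf 1\ne0$. Then
\begin{equation}\label{test}
P_\beta\mathbf e=0\quad\Longleftrightarrow\quad n_\beta(m+1)\le m_\beta.
\end{equation}
Since $n_\alpha=1$, we have $P_\alpha\mathbf e\ne0$. It remains to
verify the inequality for $\beta\ne\alpha$ with $n_\beta\ge1$.

By the construction of $V$, we have $n_\beta\beta\le\alpha$ and
$n_\beta\le k_\beta/k_\alpha$. Suppose that $\beta$ is not longer than
$\alpha$. Then $(\alpha,\alpha-\beta)>0$, so some simple root in the
support of $\alpha-\beta$ pairs positively with $\alpha$. Condition (b)
then gives
\begin{equation}\label{strict}
(\Lambda,\alpha-\beta)>0.
\end{equation}
We now use \eqref{data} in three cases.
\begin{itemize}
\item If $\beta$ and $\alpha$ have the same length, then $n_\beta=1$,
and $m_\beta>m$ by \eqref{strict}.
\item If $\beta$ is longer, then $\gh$ is twisted by (a). So
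$k_\beta=k_\alpha$ and $n_\beta=1$. Since
$(\Lambda,\beta)\le(\Lambda,\alpha)$ and $\lambda_\alpha>0$, we have
$\lambda_\beta<\lambda_\alpha$. Again $m_\beta>m$.
\item If $\beta$ is shorter, then $\gh$ is untwisted by (a). With
$q=2/(\beta,\beta)$ we have $n_\beta\le q$ and
$m_\beta=q\big(m+(\Lambda,\alpha-\beta)\big)$. If $n_\beta=1$, then
\eqref{strict} suffices. If $n_\beta\ge2$, then $2\beta\le\alpha$, and
(c) gives $(\Lambda,\alpha-\beta)\ge\lambda_\alpha/2\ge1$. So
$m_\beta\ge q(m+1)$.
\end{itemize}

Thus the $\nb$-module map $W^M(\Lambda)\to V^{\otimes(m+1)}$ sending $v$
to $\mathbf e$ kills every vector in \eqref{minimal} except
$P_\alpha v$. This completes the proof of Theorem \ref{th3}. \qed

\section{A reformulation in the commutative case}

Let $\gh$ be the untwisted affinization of a simple Lie algebra $\g$
with highest root $\theta$, and let $\xi$ be a minuscule fundamental
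coweight. It defines a grading $\g=\g_{-1}\oplus\g_0\oplus\g_1$, and
$\nb=\g_1\otimes\C[t,t^{-1}]$ is abelian. In this case $W(\Lambda)$ is
known as a Feigin-Stoyanovsky type subspace. We identify $W^M(\Lambda)$
with the polynomial algebra
\[
\mathcal P=\operatorname{Sym}\big(\g_1\otimes t^{-1}\C[t^{-1}]\big),
\]
on which $\g_0\otimes\C[t]$ acts by derivations.

Let $\mathfrak n_0$ be the span of the positive root vectors of $\g_0$.
Let $V_k\subset\operatorname{Sym}^{k+1}\g_1$ be the irreducible
$\g_0$-module generated by $x_\theta^{k+1}$. For $\varphi\in V_k$,
define $\varphi(z)\in\mathcal P[[z]]$ by replacing each $x\in\g_1$ with
$\sum_{n\ge1}x(-n)z^n$. Theorem \ref{th2} now takes the following form;
for types $A$ and $C$ compare \cite{T1} and \cite{T2}.

\begin{theorem}\label{th4}
For every dominant integral $\Lambda$ of level $k\geq1$, we have
$W(\Lambda)\simeq\mathcal P/I$. Here $I$ is the ideal generated by the
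coefficients of the series $\varphi(z)$ for $\varphi\in V_k$, together
with the spaces
$U(\mathfrak n_0)\cdot x_\alpha(-1)^{k_\alpha-\lambda_\alpha+1}$ for
$\alpha\in\Delta_\xi$.
\end{theorem}

\begin{proof}
We have $\mathfrak n_0\subset\mm\subset\mathfrak n_0\oplus(\g_0\otimes
t\C[t])$. For $a\in\g_0$ and $n\ge0$,
\[
a(n)\cdot\varphi(z)=z^n(a\cdot\varphi)(z).
\]
For $n>0$, the operator $a(n)$ kills every polynomial in the $x(-1)$,
$x\in\g_1$. Hence $I$ is stable under $\mm$.

Short roots occur in $\Delta_\xi$ only in types $B$ and $C$. In the
usual coordinates they are $\varepsilon_1$ and
$\varepsilon_i+\varepsilon_j$, respectively. They are not primitive:
take $\alpha'=\varepsilon_1+\varepsilon_2$ and $\alpha'=2\varepsilon_i$.
The long roots in $\Delta_\xi$ are the extremal weights of the
irreducible $\g_0$-module $\g_1$. So $x_\alpha^{k+1}\in V_k$ for every
primitive $\alpha$, and Theorem \ref{th2} gives
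$\Ker\pi_\Lambda\subset I$.

Conversely, the unique simple root $\sigma_j$ in $\Delta_\xi$ is
primitive, and it is the lowest weight of $\g_1$. Hence
$V_k=U(\mathfrak n_0)\cdot x_{\sigma_j}^{k+1}$. So every generator of
$I$ lies in the right side of \eqref{main}.
\end{proof}

\end{document}
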